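\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\id}{\operatorname{id}}

\title{Cellular approximations of $p$-local compact groups\\ through a homotopy pushout}
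\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We express the rationalization of the classifying space of a $p$-local compact group as a homotopy pushout. This gives a short proof of the theorem of Castellana, Flores and Gavira-Romero on its cellular approximation with respect to $B\Z/p^\infty\times B\Z/p^m$, and removes the finiteness and nilpotence hypotheses from that theorem.
\end{abstract}

\section{Introduction}

Classical homotopy theory assembles spaces from spheres. Farjoun \cite{Fa} and Chach\'olski \cite{Ch} allowed any pointed space $A$ to take the place of the spheres, and attached to each pointed space $X$ a map $c\colon CW_AX\to X$ that is universal among maps from spaces assembled out of $A$. When $A$ is the classifying space of a $p$-torsion group and $X$ is a $p$-completed classifying space, this approximation is governed by fusion. It has been studied for finite groups in \cite{FS,FF}, for compact Lie groups in \cite{CF}, and for fusion systems over finite $p$-groups in \cite{CCG}.

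Castellana, Flores and Gavira-Romero \cite{CFG} took up the case of a $p$-local compact group $(S,\F)$, with $A=B_m=B\Z/p^\infty\times B\Z/p^m$. Their main theorem assumes that $H_2(B\F;\Z)$ is finite. It states that $c\colon CW_{B_m}(B\F)\to B\F$ is a mod $p$ equivalence if $BS$ is $B_m$-cellular, and for all $m$ beyond some bound $n_\F$. It also states that, for such large $m$ and nilpotent $B\F$, the map $c$ is the homotopy fibre of the rationalization. We give a simpler proof, which uses neither the finiteness nor the nilpotence.

\vspace{.4cm}
\noindent\textbf{Theorem} (\ref{t:main}). \emph{Let $(S,\F)$ be a $p$-local compact group and $m\geq 0$. If $BS$ is $B_m$-cellular, then $c$ is a mod $p$ equivalence and
$$CW_{B_m}(B\F)\stackrel{c}{\longrightarrow} B\F\longrightarrow (B\F)_\Q$$
is a homotopy fibre sequence. The hypothesis holds for every $m\geq 1$ such that each coset of the maximal torus of $S$ contains an element of order at most $p^m$, and so for all large $m$.}
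\vspace{.4cm}

The new ingredient is a model for $(B\F)_\Q$. Recall that $B\F$ is the $p$-completion of the nerve of a linking system $\Lin$, and that $|\Lin|$ is a homotopy colimit of spaces $BP$, with $P\leq S$, over an orbit category $\Or$.

\vspace{.4cm}
\noindent\textbf{Proposition} (\ref{p:pushout}). \emph{The homotopy pushout of $|\Or|\leftarrow|\Lin|\rightarrow B\F$ is the rationalization of $B\F$.}
\vspace{.4cm}

Thus one rationalizes $B\F$ by collapsing the spaces $BP$. By a theorem of Chach\'olski, $c$ is the homotopy fibre of some map $r\colon B\F\to Z$. If $r$ is null on $BS$, then it is null on every $BP$, and so it factors through the pushout. It follows formally that $r$ and the rationalization have the same fibre.

The proof in \cite{CFG} goes instead through the $p$-completion of Chach\'olski's fibration. It needs a description of the spaces $\map(B\Z/p^n,B\F)$, a computation showing that $CW_{B_m}(B\F)^\wedge_p$ has finite fundamental group, a theorem on interchanging nullification and completion, and finally the arithmetic square. The finiteness of $H_2$ enters in the second of these steps and nilpotence in the last. All four steps disappear here, and no result of \cite{CFG} is used.

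The remaining ideas are not new. Chach\'olski's fibration and Zabrodsky's lemma are also the basic tools of \cite{CFG}. Comparing a classifying space with the nerve that indexes a homology decomposition goes back at least to Dwyer's work on nullification \cite{Dw}; see also \cite{CF}. For finite $S$, the mod $p$ acyclicity of $|\Or|$ and the descent of maps from $|\Lin|$ to $|\Or|$ are in \cite[Sections 1 and 3]{CCG}, and our Lemma \ref{l:orbit} adapts the argument given there. Lemma \ref{l:detect} is a variant of arguments of Notbohm \cite{No} and of Castellana, Crespo and Scherer \cite{CCS}, and it replaces the longer induction in \cite[Proposition 3.3]{CFG}.

Section \ref{s:prelim} states the background results we quote. Section \ref{s:toral} deals with discrete $p$-toral groups, and Section \ref{s:main} contains the pushout and the proof of the theorem. Section \ref{s:cons} gives two consequences.

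\medskip
\noindent\textbf{Notation:} Spaces have the homotopy type of CW-complexes, and ``null'', said of a map, means null-homotopic. We write $B_m=B\Z/p^\infty\times B\Z/p^m$ for $m\geq0$. The rationalization $X_\Q$ is the localization of $X$ with respect to rational homology; for nilpotent $X$ it is the usual one.

\section{Preliminaries}\label{s:prelim}

\subsection{Cellular spaces}

Let $A$ be a pointed connected space. The \emph{$A$-cellular} spaces form the smallest class that contains $A$ and is closed under weak equivalences and pointed homotopy colimits. This class is closed under retracts. A pointed map is an \emph{$A$-equivalence} if $\map_*(A,-)$ turns it into a weak equivalence; the same is then true of $\map_*(K,-)$ for every $A$-cellular $K$. The augmentation $c\colon CW_AX\to X$ is an $A$-equivalence with $A$-cellular source. In particular, every pointed map from an $A$-cellular space to $X$ lifts through $c$, uniquely up to homotopy.

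A pointed space $N$ is \emph{$A$-null} if $\map_*(A,N)\simeq *$. A connected space $K$ is \emph{$A$-acyclic} if every $A$-null space is $K$-null. The $A$-acyclic spaces include the $A$-cellular ones, and they are closed under retracts, pointed homotopy colimits and extensions by fibrations. All this can be found in \cite[Chapters 1 and 2]{Fa}.

\begin{theorem}[{\cite[Section 20]{Ch}}]\label{t:ch}
For pointed connected spaces $A$ and $X$ there is a homotopy fibre sequence
$$CW_AX\stackrel{c}{\longrightarrow}X\stackrel{r}{\longrightarrow}Z$$
with $Z$ connected.
\end{theorem}

We call any such $r$ a \emph{Chach\'olski map} for $A$ and $X$. The space $\Omega Z$ is $A$-null, since it is the fibre of an $A$-equivalence. A pointed map $f$ to $X$ lifts through $c$ if and only if $rf$ is null.

\subsection{$p$-local compact groups}

A \emph{discrete $p$-toral group} $S$ has a normal subgroup $T\cong(\Z/p^\infty)^d$, its \emph{maximal torus}, whose quotient is a finite $p$-group. Such a group is artinian and is the union of an increasing sequence of finite $p$-groups. Its subgroups are discrete $p$-toral, and each proper subgroup is properly contained in its normalizer \cite[Section 1]{BLO}.

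A \emph{$p$-local compact group} $(S,\F)$ is a saturated fusion system $\F$ over such an $S$. It has a centric linking system $\Lin$, unique up to isomorphism \cite{LL}, and $B\F=|\Lin|^\wedge_p$. We write $\kappa\colon|\Lin|\to B\F$ for the completion map. The \emph{centric orbit category} $\Or$ has the $\F$-centric subgroups of $S$ as objects, and $\Inn(P')\backslash\Hom_\F(P,P')$ as the set of morphisms from $P$ to $P'$. The automorphism group of $P$ in $\Or$ is the finite group $\Out_\F(P)$. We quote four facts.

\begin{enumerate}[(F1)]
\item The map $\kappa$ is a mod $p$ equivalence, and $\pi_1(B\F)$ is a finite $p$-group \cite[Proposition 4.4]{BLO}.

\item There is a functor $\tilde B$ from $\Or$ to spaces with $\tilde B(P)\simeq BP$ and $|\Lin|\simeq\hocolim_\Or\tilde B$ \cite[Proposition 4.6]{BLO}.

\item There is a full subcategory $\Or^\bullet\subseteq\Or$ that contains $S$, has finitely many isomorphism classes of objects, and whose inclusion has a left adjoint \cite[Lemma 3.2 and Proposition 5.2]{BLO}. Consequently, restriction to $\Or^\bullet$ does not change the higher limits of a contravariant functor.

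\item If a contravariant functor $\Phi$ from $\Or$ to $\Z_{(p)}$-modules vanishes off the isomorphism class of $P$, then $\lim^*\Phi\cong\Lambda^*(\Out_\F(P);\Phi(P))$ \cite[Proposition 5.4]{BLO}. Here $\Lambda^*$ are the functors of Jackowski, McClure and Oliver. For a finite group $\Gamma$ acting trivially on $\Fp$, the graded group $\Lambda^*(\Gamma;\Fp)$ is zero if $p$ divides $|\Gamma|$, and is $\Fp$ in degree $0$ otherwise \cite[Proposition 6.1]{JMO}.
\end{enumerate}

From (F2) we obtain a projection $\theta\colon|\Lin|\to|\Or|$, and the inclusion of the Sylow subgroup $\iota\colon BS\simeq\tilde B(S)\to|\Lin|\to B\F$.

The higher homotopy groups of a $p$-completion are $\Z_{(p)}$-modules. This follows from the Milnor sequence of the Bousfield--Kan tower \cite{BK}, whose stages have $p$-torsion homotopy groups. So for a prime $\ell\neq p$ the universal cover of $B\F$ is mod $\ell$ acyclic, and by (F1) so is $B\F$.

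\subsection{Descent of maps}

We need Zabrodsky's lemma (compare \cite{Mi,Dw}) in the following form.

\begin{lemma}\label{l:zab}
Let $Z$ be a connected space, and let $K$ be a diagram of connected spaces over a small category $\J$ such that $\Omega Z$ is $K_j$-null for every $j$. Then the projection $\hocolim_\J K\to|\J|$ induces an injection
$$[\,|\J|,Z\,]\longrightarrow[\,\hocolim_\J K,Z\,],$$
whose image consists of the maps that are null on every $K_j$.
\end{lemma}

\begin{proof}
Since $\Omega\map_*(K_j,Z)=\map_*(K_j,\Omega Z)\simeq *$, the null component of $\map_*(K_j,Z)$ is contractible. Hence the inclusion of the constant maps $Z\to\map(K_j,Z)_0$ into the null component is a weak equivalence. Taking homotopy limits gives
$$\map(|\J|,Z)\simeq\holim_j Z\simeq\holim_j\map(K_j,Z)_0 .$$
The last space is the union of those components of $\map(\hocolim_\J K,Z)$ that consist of maps null on every $K_j$.
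\end{proof}

For a normal subgroup $N$ of a discrete group $G$, take $\J=G/N$ acting on $EG/N\simeq BN$. If $\Omega Z$ is $BN$-null, the lemma says that a map $BG\to Z$ which is null on $BN$ factors through $B(G/N)$, uniquely up to homotopy.

\section{Cellularization of discrete $p$-toral groups}\label{s:toral}

Fix a discrete $p$-toral group $S$ with maximal torus $T$. In this section we show that $BS$ is $B_m$-cellular as soon as $m$ reaches the following bound.

\begin{defi}
Let $n_S$ be the least $n\geq1$ such that every coset of $T$ in $S$ contains an element of order at most $p^n$. It exists because $S$ is a $p$-torsion group and $S/T$ is finite.
\end{defi}

\begin{lemma}\label{l:acyclic}
If $m\geq1$ and $P$ is discrete $p$-toral, then $BP$ is $B\Z/p^m$-acyclic, and hence $B_m$-acyclic.
\end{lemma}

\begin{proof}
Resolve $\Z/p$ by finitely generated free $\Z/p^m$-modules, and let $M_\bullet$ be the corresponding simplicial abelian group. Then $B\Z/p$ is the realization of $BM_\bullet$. This is a pointed homotopy colimit of finite powers of $B\Z/p^m$, so $B\Z/p$ is $B\Z/p^m$-acyclic. Closure under extensions gives the claim for finite $p$-groups, and closure under telescopes gives it for $P$. Finally, $B\Z/p^m$ is a retract of $B_m$.
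\end{proof}

\begin{lemma}\label{l:detect}
Let $Z$ be a connected space such that $\Omega Z$ is $BP$-null for every discrete $p$-toral $P$, and let $n\geq n_S$. A map $f\colon BS\to Z$ is null provided that $f\circ B\rho$ is null for every homomorphism $\rho$ from $\Z/p^\infty$ or $\Z/p^n$ to $S$.
\end{lemma}

\begin{proof}
Choose a series $1=S_0\lhd S_1\lhd\dots\lhd S_k=S$ that first adds the factors $\Z/p^\infty$ of $T$ one at a time, and then has quotients of order $p$. For each $j\geq1$ there is a homomorphism $\rho\colon D\to S_j$, with $D=\Z/p^\infty$ or $\Z/p^n$, such that the induced map $\bar\rho\colon D\to S_j/S_{j-1}$ is onto. Inside $T$, take the inclusion of the new factor. Above $T$, send a generator of $\Z/p^n$ to an element of $S_j\setminus S_{j-1}$ of order at most $p^n$.

Suppose that $f$ is null on $BS_{j-1}$. By Lemma \ref{l:zab}, its restriction to $BS_j$ factors through a map $g\colon B(S_j/S_{j-1})\to Z$. Now $g\circ B\bar\rho\simeq f\circ B\rho$ is null. The uniqueness in Lemma \ref{l:zab}, applied to $\ker\bar\rho\lhd D$, shows that $g$ is null. So $f$ is null on $BS_j$, and we conclude by induction.
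\end{proof}

\begin{prop}\label{p:BS}
The space $BS$ is $B_m$-cellular for all $m\geq n_S$.
\end{prop}

\begin{proof}
Let $r\colon BS\to Z$ be a Chach\'olski map for $B_m$. The spaces $B\Z/p^\infty$ and $B\Z/p^m$ are retracts of $B_m$, so any pointed map from either of them to $BS$ lifts through $c$ and is killed by $r$. By Lemmas \ref{l:acyclic} and \ref{l:detect}, $r$ is null. The identity of $BS$ therefore lifts through $c$, and $BS$ is a retract of $CW_{B_m}(BS)$.
\end{proof}

\section{Cellularization of $p$-local compact groups}\label{s:main}

Fix a $p$-local compact group $(S,\F)$. We first construct the rationalization of $B\F$, and then compare its fibre with the cellular approximation.

\begin{defi}
Let $R$ and $q$ be defined by the homotopy pushout square
$$\xymatrix{|\Lin|\ar[r]^-{\kappa}\ar[d]_-{\theta} & B\F\ar[d]^-{q}\\ |\Or|\ar[r] & R,}$$
and let $i\colon F\to B\F$ be the homotopy fibre of $q$.
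\end{defi}

\begin{lemma}\label{l:orbit}
The space $|\Or|$ is mod $p$ acyclic.
\end{lemma}

\begin{proof}
The cohomology $H^*(|\Or|;\Fp)$ consists of the higher limits of the constant contravariant functor $\Fp$, and by (F3) we may compute these over $\Or^\bullet$. As $S$ is artinian, all endomorphisms in $\Or$ are invertible. We can therefore list representatives $P_1,\dots,P_k=S$ of the isomorphism classes in $\Or^\bullet$ so that a morphism $P_a\to P_b$ exists only if $a\leq b$. Filter the constant functor by the subfunctors supported on the classes of $P_1,\dots,P_j$. The $j$-th quotient is the restriction of the functor on $\Or$ with value $\Fp$ on the class of $P_j$, trivial action, and value $0$ elsewhere. By (F3) and (F4), its higher limits are $\Lambda^*(\Out_\F(P_j);\Fp)$.

If $P$ is a proper centric subgroup, then $C_S(P)\leq P<N_S(P)$, so the nontrivial $p$-group $N_S(P)/P$ embeds in $\Out_\F(P)$. On the other hand, $\Out_\F(S)$ has order prime to $p$ by saturation. By (F4), only the last quotient contributes, and it gives $\Fp$ in degree $0$.
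\end{proof}

\begin{prop}\label{p:pushout}
The space $R$ is simply connected, its reduced homology groups and its homotopy groups are $\Q$-vector spaces, and $q$ is a rational homology equivalence. Thus $q$ is the rationalization $B\F\to(B\F)_\Q$.
\end{prop}

\begin{proof}
Homology equivalences are preserved by homotopy pushout. Since $\kappa$ is a mod $p$ equivalence, so is $|\Or|\to R$, and $R$ is mod $p$ acyclic by Lemma \ref{l:orbit}.

Each $\tilde B(P)\simeq BP$ is $\Z[1/p]$-acyclic, so $\theta$ is a $\Z[1/p]$-homology equivalence, and hence so is $q$. In particular, $q$ is a rational homology equivalence, and $R$ is mod $\ell$ acyclic for each prime $\ell\neq p$, because $B\F$ is. So $\tilde H_*(R;\Z)$ is uniquely divisible by every prime.

The spaces $\tilde B(P)$ are connected, so $\theta$ is onto on fundamental groups. By van Kampen's theorem, $\pi_1R$ is a quotient of the finite $p$-group $\pi_1(B\F)$. Since $H_1(R;\Fp)=0$, it is trivial. Finally, a simply connected space with rational reduced homology has rational homotopy groups \cite[V.3.3]{BK}.
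\end{proof}

\begin{lemma}\label{l:fibre}
The fibre $i\colon F\to B\F$ has the following properties.
\begin{enumerate}[(a)]
\item The map $i$ is a mod $p$ equivalence.
\item The space $F$ is connected and rationally acyclic.
\item The map $i$ is a $W$-equivalence for every connected, rationally acyclic $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $R$ is simply connected and mod $p$ acyclic, the mod $p$ Serre spectral sequence of $q$ is concentrated in the column $H_0(R;H_*(F;\Fp))$.

(b) The fibre is connected because $R$ is simply connected. If $k\geq1$ were least with $H_k(F;\Q)\neq0$, there would be a Serre exact sequence of rational homology groups
$$H_{k+1}(B\F)\stackrel{q_*}{\longrightarrow}H_{k+1}(R)\longrightarrow H_k(F)\longrightarrow H_k(B\F)\stackrel{q_*}{\longrightarrow}H_k(R).$$
Both maps $q_*$ are isomorphisms, so $H_k(F;\Q)=0$, a contradiction.

(c) We have $\tilde H^*(W;\pi_nR)=0$ for all $n\geq2$, so $\map_*(W,R)\simeq *$ by obstruction theory.
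\end{proof}

\begin{prop}\label{p:compare}
Let $A$ be a connected, rationally acyclic space such that $BP$ is $A$-acyclic for every $\F$-centric $P\leq S$. Let $r\colon B\F\to Z$ be a Chach\'olski map for $A$. If $r\iota\colon BS\to Z$ is null, then there is a homotopy equivalence $u\colon CW_A(B\F)\to F$ with $iu\simeq c$.
\end{prop}

\begin{proof}
Every object $P$ of $\Or$ admits a morphism to $S$, so the map $\tilde B(P)\to|\Lin|$ factors up to homotopy through $\tilde B(S)$. Hence $r\kappa$ is null on every $\tilde B(P)$. As $\Omega Z$ is $BP$-null for these $P$, Lemma \ref{l:zab} shows that $r\kappa$ factors up to homotopy through $\theta$. By the definition of $R$, the map $r$ then factors through $q$. So $ri$ is null, and there is a pointed map
$$v\colon F\to CW_A(B\F)\quad\text{with}\quad cv\simeq i.$$
By Lemma \ref{l:fibre}(c), $i$ is an $A$-equivalence, so there is also a pointed map
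$$u\colon CW_A(B\F)\to F\quad\text{with}\quad iu\simeq c.$$
From $cvu\simeq c$ we get $vu\simeq\id$, by the uniqueness of lifts through $c$. From $iuv\simeq i$ we get $uv\simeq\id$, because $i$ is an $F$-equivalence by Lemma \ref{l:fibre}(b) and (c).
\end{proof}

\begin{theorem}\label{t:main}
Let $(S,\F)$ be a $p$-local compact group and $m\geq0$. Suppose that $BS$ is $B_m$-cellular; this holds for all $m\geq n_S$. Then $c\colon CW_{B_m}(B\F)\to B\F$ is a mod $p$ equivalence, and there is a homotopy fibre sequence
$$CW_{B_m}(B\F)\stackrel{c}{\longrightarrow}B\F\longrightarrow(B\F)_\Q .$$
\end{theorem}

\begin{proof}
The assertion about $n_S$ is Proposition \ref{p:BS}. We check the hypotheses of Proposition \ref{p:compare} for the rationally acyclic space $A=B_m$. Since $BS$ is $A$-cellular, $\iota$ lifts through $c$, and $r\iota$ is null. If $m\geq1$, every $BP$ is $A$-acyclic by Lemma \ref{l:acyclic}. If $m=0$, then $B(S/T)$ is $A$-null, so $BS\to B(S/T)$ is null and $S=T$. In that case the only centric subgroup is $S$, and $BS$ is $A$-acyclic by hypothesis.

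Therefore $c$ is equivalent to $i$. The theorem now follows from Lemma \ref{l:fibre}(a) and Proposition \ref{p:pushout}.
\end{proof}

This contains the main theorem of \cite{CFG}, with $n_S$ serving as the bound $n_\F$ whose existence is asserted there.

\section{Notbohm kernels and compact Lie groups}\label{s:cons}

In \cite[Theorem 4.7]{CFG} the mod $p$ statement is also given under a hypothesis on the Notbohm kernel of a completed Chach\'olski map with simply connected target. The \emph{kernel} of a map $f$ out of $B\F$ is the set of $x\in S$ such that $f\iota$ is null on $B\langle x\rangle$. That version follows as well, again with no condition on $H_2$.

\begin{coro}
Let $m\geq1$, let $A$ be $B_m$ or $B\Z/p^m$, and let $r\colon B\F\to Z$ be a Chach\'olski map for $A$ with $Z$ simply connected. If the composite $B\F\to Z\to Z^\wedge_p$ has kernel $S$, then $c\colon CW_A(B\F)\to B\F$ is a mod $p$ equivalence and is the homotopy fibre of the rationalization.
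\end{coro}

\begin{proof}
By \cite[Theorem 1.5]{Mi}, the map $\map_*(W,Z)\to\map_*(W,Z^\wedge_p)$ is a weak equivalence when $Z$ is nilpotent and $W$ is connected and $\Z[1/p]$-acyclic. So $r\iota$ is null on every $B\langle x\rangle$, and hence $r\iota\circ B\rho$ is null for every $\rho\colon\Z/p^n\to S$. The same holds for $\rho\colon\Z/p^\infty\to S$, by Lemmas \ref{l:acyclic} and \ref{l:zab} applied to the telescope of the spaces $B\Z/p^n$, whose indexing category has contractible nerve. Lemma \ref{l:detect} shows that $r\iota$ is null. We conclude by Proposition \ref{p:compare}, Lemma \ref{l:fibre}(a) and Proposition \ref{p:pushout}.
\end{proof}

A compact Lie group $G$ with maximal discrete $p$-toral subgroup $S$ determines a $p$-local compact group over $S$ with classifying space $BG^\wedge_p$ \cite[Theorem 9.10]{BLO}. Theorem \ref{t:main} thus gives the following statement, which for connected $G$ is proved in \cite[Theorem 5.4]{CFG} using the structure theory of compact Lie groups.

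\begin{coro}
For every compact Lie group $G$ and every $m\geq n_S$, the space $CW_{B_m}(BG^\wedge_p)$ is the homotopy fibre of $BG^\wedge_p\to(BG^\wedge_p)_\Q$.
\end{coro}

\end{document}
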